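# Thin Kodaira fibrations exist in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salter and Tshishiku asked whether every Kodaira fibration has arithmetic monodromy group. This is the Griffiths–Schmid question for complete families of smooth curves. We show that the answer is no for every fibre genus $g\ge3$, that is, in every genus in which Kodaira fibrations exist. In genus 3 the monodromy group need not even be finitely presentable.

## 1. Introduction

A *Kodaira fibration of genus $g$* is a non-isotrivial family of smooth projective curves of genus $g$ over a smooth projective complex curve $B$. Such families exist exactly when $g\ge 3$. The *monodromy group* is the image of $\pi_1(B)$ in $\mathrm{Sp}_{2g}(\mathbb Z)$. It is *arithmetic* if it has finite index in the integer points of its Zariski closure, and *thin* otherwise.

**Previous results.** Griffiths and Schmid [GS] asked whether monodromy groups of algebraic families are arithmetic. Thin examples were found by Deligne–Mostow [DM], Nori [N], Brav–Thomas [BT] and others, but these are not complete families of smooth curves.

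For Kodaira fibrations the known results point the other way. General complete intersection curves in $\mathcal M_g$ have arithmetic monodromy. Salter and Tshishiku [ST] proved arithmeticity for the Atiyah–Kodaira fibrations built from a curve of genus at least 5. Landesman, Litt and Sawin [LLS] computed the connected Zariski closure for Kodaira–Parshin fibrations whose base genus is large relative to the covering group. In genus 3, Flapan [F] listed the possible connected Zariski closures and left open whether the unitary case occurs.

Salter and Tshishiku [ST, §1] asked whether *every* Kodaira fibration has arithmetic monodromy group. To my knowledge this has remained open in every genus.

**Theorem A.** *For every $g\ge3$ there is a Kodaira fibration of genus $g$ with thin monodromy group.*

**Theorem B.** *Let $K$ be any imaginary quadratic field.*

1. *Some Picard modular surface for $K$ carries a family of principally polarized abelian threefolds, isogenous to the standard family, in which all but finitely many members are Jacobians of smooth curves.*
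2. *There is a Kodaira fibration of genus 3 whose monodromy group is Zariski dense in the $\mathbb Q$-group $\mathrm{SU}(2,1;K)$ and is not finitely presentable. In particular, it is not isomorphic to any arithmetic group.*

Theorem B also settles Flapan's unitary case. Our groups are not Zariski dense in $\mathrm{Sp}_{2g}$, so we do not answer the question of Katz and Sarnak [K] about that situation.

**Method.** If a ball quotient maps onto an elliptic curve, the fibres have thin monodromy. This source of thinness is in the spirit of [N] and of Kapovich [Kap]. The difficulty is to make the fibres complete and disjoint from the locus of products in $\mathcal A_g$, where curves degenerate. In the standard families that locus is a divisor.

We replace the standard family by a carefully chosen isogenous one. Hecke translates were used for a related purpose in [F]. In genus 3, a local obstruction and Hilbert reciprocity remove every curve of products. In genus 4 some curves of products survive, and we construct a holomorphic one-form that vanishes along all of them. Higher genera follow by taking covers.

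## 2. Unitary families of abelian varieties

Let $K=\mathbb Q(\delta)$, where $\delta^2=-d$ and $d$ is a positive integer. Fix an odd prime $p_0$ inert in $K$. Let $n\in\{3,4\}$, and give $V=K^n$ the hermitian form
$$h=\langle1,\dots,1,-a\rangle ,$$
linear in the first variable. If $n=3$, take $a=1$. If $n=4$, take a positive integer $a\equiv-1 \pmod 8$ divisible exactly once by $p_0$.

A subscript $p$ denotes $p$-adic completion. Hermitian spaces over $K_p$ are classified by their dimension and their determinant modulo norms.

Write $h=b-\delta\omega$, with $b$ symmetric and $\omega$ alternating, both $\mathbb Q$-valued. Put $q(x)=h(x,x)$. Then
$$\omega(x,\delta y)=b(x,y).$$
Let $G=\mathrm{SU}(V)\subset\mathrm{Sp}(V,\omega)$.

Give $V_{\mathbb R}$ the complex structure $I=\delta/\sqrt d$, and let $D$ be the ball of negative complex lines. For $z\in D$, let $r_z$ be $-1$ on $z$ and $+1$ on $z^\perp$, and put $J_z=Ir_z$. This complex structure preserves $\omega$, and $\omega(x,J_zx)>0$ for $x\neq0$. The map $z\mapsto J_z$ is the usual holomorphic embedding of $D$ in Siegel space.

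Let $\Lambda\subset V$ be a $\mathbb Z$-lattice that is self-dual for $\omega$. We do **not** require it to be an $\mathcal O_K$-module. Then
$$A_z=(V_{\mathbb R}/\Lambda,\ J_z,\ \omega)$$
is a principally polarized abelian variety of dimension $n$.

For a neat arithmetic subgroup $\Gamma\subset G(\mathbb Q)$, put $X_\Gamma=\Gamma\backslash D$. Its toroidal compactification $\overline X_\Gamma$ is smooth and projective. The boundary is a nonempty disjoint union of abelian varieties with negative normal bundles.

Suppose $\Gamma$ preserves $\Lambda$ and acts trivially on $\Lambda/3\Lambda$. Then the $A_z$ define a quasi-finite algebraic map $X_\Gamma\to\mathcal A_n[3]$ to the moduli space with level 3 structure. The monodromy of this family is the inclusion $\Gamma\subset\mathrm{Sp}(\Lambda)$.

Call a rational subspace $0\ne W\ne V$ a *summand* if $\omega$ is unimodular on $\Lambda\cap W$. Then $W^\perp$ is also a summand, and the $\omega$-orthogonal projector $e_W$ onto $W$ preserves $\Lambda$. If $W$ is a $K$-subspace, then $e_W$ is $K$-linear and self-adjoint for $h$.

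The variety $A_z$ is *decomposable*, meaning a nontrivial product of principally polarized abelian varieties, exactly when some summand is $J_z$-stable.

**Lemma 2.1.** *Let $W\subset V$ be a rational subspace stable under $J_z$ and $J_{z'}$, where $z\ne z'$. Then either $W$ is a $K$-subspace, or $W=P\oplus W_0$, where $W_0$ is a $K$-subspace, $\dim_{\mathbb Q}P=2$, and $b(P,W)=0$.*

*Proof.* The space $W_{\mathbb R}$ is stable under $t=-J_zJ_{z'}=r_zr_{z'}$. Choose generators $u,u'$ of $z,z'$ with $h(u,u')$ real. Their real span is a Lorentzian plane, on which $t$ is a nontrivial boost. So $t$ has real eigenvalues $\lambda^{\pm1}\neq1$ on two isotropic complex lines $L_\pm$. It is the identity on the positive definite space $(z+z')^\perp$.

Decompose $W_{\mathbb R}=W_+\oplus W_-\oplus W_1$ into the corresponding eigenspaces. The map $J_z$ exchanges $L_+$ and $L_-$, and equals $I$ on $(z+z')^\perp$. Hence $\dim W_+=\dim W_-$, and $W_1$ is $I$-stable. If $\dim_{\mathbb R} W_+$ is $0$ or $2$, then $W$ is a $K$-subspace.

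Otherwise $W_+\oplus W_-$ is spanned by isotropic vectors $x$ and $J_zx$. We have $b(x,J_zx)=0$, because $J_z$ is an isometry of $b$ with square $-1$. So $W_+\oplus W_-$ is the radical of $b$ on $W_{\mathbb R}$, and is therefore rational. Finally, $W_1=(W\cap\delta W)_{\mathbb R}$. ∎

## 3. Lattices with few summands

### Local lattices

A *frame* of $V_p$ is an $h$-orthogonal decomposition
$$V_p=\bigoplus_{i=1}^r K_p\otimes_{\mathbb Z_p}Y_i,$$
where each $Y_i$ is a free $\mathbb Z_p$-module on which $h$ is $\mathbb Q_p$-valued and which has no nontrivial orthogonal decomposition. For example, an orthogonal basis gives a frame. The *coordinate projectors* are the $2^r$ projectors onto sums of these blocks.

Let $Y_i^*$ be the dual lattice of $Y_i$ with respect to $b$. For $k\ge1$ put
$$Y(k)=\bigoplus_i p^{-ik}Y_i,\qquad Y(k)^*=\bigoplus_i p^{ik}Y_i^*,\qquad \Lambda_p(k)=Y(k)\oplus\delta Y(k)^*.$$
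The two terms of $\Lambda_p(k)$ are Lagrangian for $\omega$ and dual to each other, so $\Lambda_p(k)$ is self-dual. Write $\mathsf Y$ for the $\mathbb Q_p$-span of the $Y_i$.

**Lemma 3.1.** *Fix a frame.*

1. *Fix neighbourhoods of the coordinate projectors. For large $k$, every $K_p$-linear self-adjoint idempotent preserving $\Lambda_p(k)$ lies in one of them.*
2. *Suppose $q$ is anisotropic on $\mathsf Y$. For large $k$, any $x,x'\in\Lambda_p(k)$ with $q(x)=q(x')=0$ satisfy $\omega(x,x')\in p\mathbb Z_p$.*

*Proof.* (1) Write the idempotent as $\alpha+\delta\beta$ with $\alpha,\beta\in\mathrm{End}(\mathsf Y)$. Then $\alpha$ preserves $Y(k)$ and $Y(k)^*$, and $\beta Y(k)\subset Y(k)^*$. In blocks,
$$\alpha_{ij}Y_j\subset p^{(j-i)k}Y_i,\qquad \alpha_{ij}Y_j^*\subset p^{(i-j)k}Y_i^*,\qquad \beta_{ij}Y_j\subset p^{(i+j)k}Y_i^*.$$
Take a sequence of such idempotents with $k\to\infty$. Then $\beta\to0$ and $\alpha_{ij}\to0$ for $i\neq j$, while $\alpha_{ii}$ stays in the compact set $\mathrm{End}(Y_i)$. So a subsequence converges to a direct sum of self-adjoint idempotents of the $Y_i$. Each of these is $0$ or $1$, since $Y_i$ is indecomposable.

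(2) Write $x=y+\delta y'$ with $y\in Y(k)$ and $y'\in Y(k)^*$. Then $0=q(x)=q(y)+d\,q(y')$. As $k\to\infty$, the vector $y'$ tends to $0$ uniformly, and hence so does $q(y)$. By anisotropy, $y$ tends to $0$ uniformly. For large $k$ we therefore have $y\in\bigoplus Y_i\subset pY(k)$. On $pY(k)\oplus\delta Y(k)^*$ the form $\omega$ is divisible by $p$. ∎

### The global lattice

Fix a prime $\ell\nmid 2ad$ that splits in $K$. Let $S$ be a finite set of primes containing $\ell$ and the primes dividing $2ad$. For $p\in S$, choose a frame as follows.

* **$p=\ell$.** Take an orthogonal basis such that $q$ is anisotropic on $\mathsf Y$. This is possible because all $n$-dimensional hermitian spaces over $K_\ell$ are isometric, and $\mathbb Q_\ell$ has anisotropic quadratic forms of dimensions 3 and 4.
* **$n=3$, $p\ne\ell$.** Take an orthogonal basis $u_1,u_2,u_3$ with $q(u_i)=-1$. This is possible because $\det h=-1$.
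* **$n=4$, $p=2$.** Take two blocks, each with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This is possible because $\det h=-a$ is a 2-adic square. The blocks are indecomposable because they are even and unimodular over $\mathbb Z_2$.
* **$n=4$, $p\ne2,\ell$.** Take any orthogonal basis.

Let $\Lambda\subset V$ be the lattice with $\Lambda_p=\Lambda_p(k)$ for $p\in S$ and $\Lambda_p=\mathbb Z_p[\delta]^n$ for $p\notin S$. It is self-dual. From now on $k$ is large.

**Proposition 3.2.** *A summand that is $J_z$-stable for two different points $z$ is a $K$-subspace.*

*Proof.* Otherwise $W=P\oplus W_0$ as in Lemma 2.1. Let $m=\dim_KW_0$, so that $\dim_{\mathbb Q}W=2m+2$.

Let $\epsilon$ be a nontrivial idempotent of $K_\ell=\mathbb Q_\ell\times\mathbb Q_\ell$. Since $\epsilon\bar\epsilon=0$, the form $q$ vanishes on $T=P_\ell\oplus\epsilon (W_0)_\ell$, which has dimension $m+2$.

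By Lemma 3.1(2), the reduction of $T\cap\Lambda_\ell$ modulo $\ell$ is an $\omega$-isotropic subspace of dimension $m+2$. It lies in the reduction of $W_\ell\cap\Lambda_\ell$, a nondegenerate symplectic space of dimension $2m+2$. This is impossible. ∎

**Proposition 3.3.** *If $n=3$, every $K$-line that is a summand is negative.*

*Proof.* Let $W=Kw$ be a summand. We claim that $-q(w)$ is a norm from $K_p$ for every prime $p$. At $\ell$, everything is a norm.

Let $p\in S\setminus\{\ell\}$. By Lemma 3.1(1), $e_W$ is close to the projector onto some $K_pu_i$. So $e_Wu_i=cw$ is close to $u_i$, for some $c\in K_p$. Then $-\mathrm{Nm}(c)\,q(w)$ is close to $1$, and hence is a nonzero square.

Let $p\notin S$. Then $\mathbb Z_p[\delta]$ is the maximal order, and $W_p\cap\Lambda_p$ is generated over it by one element $cw$. Unimodularity says that $\omega(cw,\delta cw)=\mathrm{Nm}(c)\,q(w)$ is a unit. Units are norms because $p$ is unramified. This proves the claim.

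By Hilbert reciprocity, $-q(w)$ is also a norm at the real place. So it is positive. ∎

*Proof of Theorem B(1).* Let $n=3$, and suppose a summand $W$ is $J_z$-stable for two points $z$. Then so is $W^\perp$. By Propositions 3.2 and 3.3, one of them is a negative $K$-line. But a negative complex line is $J_z$-stable only if it equals $z$, a contradiction.

Hence $A_z$ is decomposable for only countably many $z$. The decomposable locus in $X_\Gamma$ is Zariski closed, so it is finite. Every indecomposable principally polarized abelian threefold is the Jacobian of a smooth curve [OU]. ∎

## 4. Holomorphic one-forms

Let $\Omega$ be the space of holomorphic one-forms on $D$ that, for some neat congruence subgroup $\Gamma$, come from a holomorphic one-form on $\overline X_\Gamma$ whose pullback to each boundary component is zero.

The group $G(\mathbb Q)$ acts on $\Omega$. By strong approximation, this extends to a smooth action of $G(\mathbb A_f)$. Compact open subgroups have finite-dimensional fixed spaces. The action preserves the $L^2$ inner product normalized by the volume of $X_\Gamma$.

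We use Liu's description of the Albanese varieties of unitary Shimura varieties. Let $U=\mathrm U(V)$. Its centre is the torus $U_1$ of norm-one elements of $K$. For small compact open $\mathcal K\subset U(\mathbb A_f)$, let $\overline{\mathrm{Sh}}_{\mathcal K}$ be the toroidal compactification of $U(\mathbb Q)\backslash (D\times U(\mathbb A_f))/\mathcal K$.

Fix a conjugate-symplectic Hecke character $\mu$ of weight one and a $\mu$-admissible collection $\varepsilon$, in the terminology of [L]. These data determine a Weil representation $\mathcal W_p$ of $U(\mathbb Q_p)$ for each $p$. Let $\mathcal W_p(\chi_p)$ be its maximal quotient with central character $\chi_p$. This quotient is nonzero because $n\geq3$.

**Theorem 4.1** (Liu [L, Theorem 1.1 and §4]).

1. *For every character $\chi$ of $U_1(\mathbb Q)\backslash U_1(\mathbb A_f)$, the representation $\pi(\chi)=\bigotimes_p\mathcal W_p(\chi_p)$ is a direct summand of $\varinjlim_{\mathcal K} H^1(\overline{\mathrm{Sh}}_{\mathcal K},\mathbb C)$.*
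2. *The Albanese variety of $\overline{\mathrm{Sh}}_{\mathcal K}$ is isogenous to a product of CM abelian varieties that are defined over $K$ together with their complex multiplications.*

The CM types in (2) have reflex field $K$, so they are induced from $K$. Thus, for every neat congruence subgroup $\Gamma$,
$$\mathrm{Alb}(\overline X_\Gamma)\ \text{is isogenous over }\mathbb C\text{ to a power of an elliptic curve } E. \tag{4.1}$$

**Proposition 4.2.** *The space $\Omega$ is nonzero. If $n=4$, it contains a nonzero vector fixed by $-1\in G(\mathbb Q_p)$ for every $p$.*

*Proof.* *Step 1: the character at $p=p_0$.* For $c\in\mathbb Q_p^\times$, let $\mathcal X_c$ be the nonempty set of characters of $U_1(\mathbb Q_p)$ occurring in the Weil representation of the line $\langle c\rangle$. Let $\mathbb H$ be the hyperbolic plane. Let $\nu$ be the character by which $U_1(\mathbb Q_p)$ acts on the value at $0$ in the Schrödinger model for $\mathbb H$. We use three standard facts about Weil representations [MVW, HKS].

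* The Jacquet module of the Weil representation of $\mathbb H\oplus V_0$, along the stabilizer of an isotropic line, is the Weil representation of $V_0$ with the action of the centre twisted by $\nu$. It is given by evaluation at $0$ in the mixed model.
* We have $\mathcal X_{-c}=\nu\mathcal X_c^{-1}$. Indeed, evaluation at $0$ for $\mathbb H=\langle c\rangle\oplus\langle-c\rangle$ is a perfect pairing between the two Weil representations.
* (Theta dichotomy.) If $c/c'$ is not a norm, then $\mathcal X_c\cap\mathcal X_{c'}=\emptyset$.

If $n=3$, then $V_p\cong\mathbb H\oplus\langle1\rangle$. The central characters in the Jacquet module form the set $\nu\mathcal X_1$. Choose $\chi_p\in\nu\mathcal X_p$.

If $n=4$, then $V_p\cong\mathbb H\oplus\langle1\rangle\oplus\langle-p\rangle$. The central characters in the Jacquet module form the set $\nu^2\mathcal X_1\mathcal X_p^{-1}$, which does not contain $\nu^2$. Choose $\chi_p=\nu^2$.

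In both cases $\mathcal W_p(\chi_p)$ has zero Jacquet module.

*Step 2: a global character.* The compact group $U_1(\mathbb Q_{p_0})$ embeds in the profinite group $U_1(\mathbb Q)\backslash U_1(\mathbb A_f)$, so its characters extend. For $n=3$, let $\chi$ be any extension of $\chi_{p_0}$. For $n=4$, let $\chi$ be the square of an extension of $\nu$. In the latter case $\chi_p(-1)=1$ for all $p$.

*Step 3: vanishing on the boundary.* Restriction to the neutral components gives a $G(\mathbb A_f)$-equivariant map
$$\rho:\pi(\chi)\to \varinjlim_\Gamma H^1(\overline X_\Gamma,\mathbb C).$$
It is nonzero because $U(\mathbb A_f)$ permutes the components transitively.

Let $R$ be the unipotent radical of the stabilizer of a rational isotropic line. The group $\Gamma\cap R(\mathbb Q)$ surjects onto the fundamental group of the corresponding boundary component. Restricting classes to this group gives a linear map
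$$\pi(\chi)\to\varinjlim_\Gamma\mathrm{Hom}(\Gamma\cap R(\mathbb Q),\mathbb C)=\mathrm{Hom}(R(\mathbb Q),\mathbb C).$$
This map is $R(\mathbb Q)$-invariant. By density and smoothness it is $R(\mathbb A_f)$-invariant. It therefore factors through the Jacquet module at $p_0$, and so it is zero.

Take a nonzero class in the image of $\rho$. Its $(1,0)$-part, or the conjugate of its $(0,1)$-part, is the required vector. ∎

The next proposition is the additional step needed in genus 4. For a $K$-subspace $W$ that is a summand, put $s_W=1-2e_W\in U(\mathbb Q)$.

**Proposition 4.3.** *Let $n=4$. One can choose $S$, $k$ and $0\neq\eta\in\Omega$ so that every summand $W$ that is a $K$-subspace satisfies $\dim_KW=2$ and $s_W^*\eta=-\eta$.*

*Proof.* *Step 1: decay of matrix coefficients.* We claim that the Hilbert completion of $\Omega$ has no nonzero $G(\mathbb Q_p)$-invariant vector. Averaging such a vector over a small compact open subgroup $\mathcal K^p$ away from $p$ would give a nonzero element of $\Omega$. This form would be invariant under $G(\mathbb Q)\cap G(\mathbb Q_p)\mathcal K^p$. That group is dense in $G(\mathbb R)$ by strong approximation, since $G(\mathbb Q_p)$ is noncompact. But $D$ has no nonzero $G(\mathbb R)$-invariant one-form.

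By the Howe–Moore theorem [HM], the matrix coefficients of $G(\mathbb Q_p)$ on $\Omega$ therefore vanish at infinity.

*Step 2: prescribing signs.* Let $\eta_0$ be as in Proposition 4.2. Choose $S$ so large that $\eta_0$ is fixed by $\prod_{p\notin S}G(\mathbb Z_p)$, where $G(\mathbb Z_p)$ is the stabilizer of $\mathbb Z_p[\delta]^4$. Choose frames as in §3.

For $p\in S$, let $\Sigma_p\subset G(\mathbb Q_p)$ be the finite group of elements acting by a sign on each block of the frame. In particular, $\Sigma_2=\{\pm1,\pm s_0\}$, where $s_0$ has opposite signs on the two blocks. Define a character $\kappa_p$ of $\Sigma_p$ by
$$\kappa_p=1\quad(p\neq2),\qquad \kappa_2(\pm1)=1,\qquad \kappa_2(\pm s_0)=-1.$$

Fix $p\in S$. There is a one-parameter unipotent subgroup $u(t)$ of $G(\mathbb Q_p)$ that commutes with no $\sigma\in\Sigma_p\setminus\{\pm1\}$. To see this, start with any nontrivial one. Its conjugates generate $G$, so commuting with a noncentral $\sigma$ is a proper Zariski closed condition on the conjugating element. Since $G(\mathbb Q_p)$ is Zariski dense in $G$, all these conditions can be avoided.

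For each such $\sigma$, the map $t\mapsto u(-t)\sigma u(t)$ is a nonconstant polynomial, so it tends to infinity as $|t|\to\infty$. Put
$$\eta_1=\sum_{\sigma\in\Sigma_p}\kappa_p(\sigma)\,\sigma\, u(t)\,\eta_0 .$$
By Step 1, $(\eta_1,u(t)\eta_0)\to2\|\eta_0\|^2$. So for large $|t|$, the vector $\eta_1$ is a nonzero $\kappa_p$-eigenvector of $\Sigma_p$.

This operation commutes with the action at the other primes. Performing it for each $p\in S$ in turn gives $0\neq\eta\in\Omega$, fixed by $\prod_{p\notin S}G(\mathbb Z_p)$, on which each $\Sigma_p$ acts by $\kappa_p$.

*Step 3: choosing the lattice.* For each $p\in S$, the form $\eta$ is fixed by an open subgroup $\mathcal K_p\subset G(\mathbb Q_p)$. We choose $k$ only now.

By Lemma 3.1(1), for large $k$ the projector $e_W$ of any $K$-linear summand is close to a coordinate projector at every $p\in S$. These projectors have the same rank as $e_W$. The frame at $2$ forces $\dim_KW=2$, so $s_W\in G(\mathbb Q)$.

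For $k$ large enough we then have $s_W\in\sigma_p\mathcal K_p$, with $\sigma_p\in\Sigma_p$ and $\sigma_2=\pm s_0$. For $p\notin S$ we have $s_W\in G(\mathbb Z_p)$. Hence $s_W$ acts on $\eta$ by $\prod_{p\in S}\kappa_p(\sigma_p)=-1$. ∎

## 5. A map to an elliptic curve

If $n=3$, take $\Lambda$ as in §3 and any nonzero $\eta\in\Omega$. If $n=4$, take $\Lambda$ and $\eta$ from Proposition 4.3.

Choose a neat congruence subgroup $\Gamma$ that preserves $\Lambda$, acts trivially on $\Lambda/3\Lambda$, and is small enough that $\eta$ is defined on $\overline X_\Gamma$. Write $X=X_\Gamma$, and let $X^{\mathrm{dec}}\subset X$ be the decomposable locus.

**Proposition 5.1.** *There is a nonconstant morphism $f:\overline X\to E$ to an elliptic curve that sends $(\overline X\setminus X)\cup X^{\mathrm{dec}}$ to a finite set.*

*Proof.* We first show that $\dim X^{\mathrm{dec}}\le1$ and that $\eta$ pulls back to zero on every curve in $X^{\mathrm{dec}}$. For $n=3$ the set $X^{\mathrm{dec}}$ is finite, so let $n=4$.

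By Proposition 3.2, all but countably many decomposable points $z\in D$ have a $J_z$-stable summand $W$ that is a $K$-subspace. Such a $W$ is $r_z$-stable, so $z$ lies in $W_{\mathbb R}$ or in $W^\perp_{\mathbb R}$. After exchanging the two if necessary, $z$ belongs to
$$D_W=\{z'\in D: z'\perp W\}.$$
Since $\dim_KW=2$, this set is a disc. It consists of decomposable points and is fixed pointwise by $s_W$. As $s_W^*\eta=-\eta$, the pullback of $\eta$ to $D_W$ is zero.

Thus the algebraic set $X^{\mathrm{dec}}$ is a countable union of points and images of such discs. It has dimension at most one, and each of its curves contains the image of some $D_W$. This proves the assertion.

Let $A'\subset\mathrm{Alb}(\overline X)$ be generated by the images of the Albanese varieties of the boundary components and of the smooth projective models of the curves in $X^{\mathrm{dec}}$. The form $\eta$ vanishes on $A'$, so $\mathrm{Alb}(\overline X)/A'$ is nonzero. By (4.1), this quotient surjects onto $E$. Composing with the Albanese map gives $f$. ∎

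**Remark 5.2.** For $n=3$ and $K=\mathbb Q(\sqrt{-3})$, the map $f$ can be obtained explicitly from a forgetful map, as in [De]. This makes Theorem A for $g\neq4$ independent of §4.

The Deligne–Mostow lattice with weights $\frac16(1,2,3,3,3)$ is arithmetic for this $G$. Its Baily–Borel compactification is the GIT quotient of five points $x_1,\dots,x_5\in\mathbb P^1$ with these weights [DM]. No three of $x_2,\dots,x_5$ coincide in a semistable configuration, so their cross-ratio is a morphism on this compactification.

On the stable locus, the cross-ratio takes the values $0,1,\infty$ exactly on the divisors $x_2=x_j$ with $j\geq3$. The ball is branched to order 6 along these divisors. So, on a neat subgroup of finite index, the cross-ratio lifts to the elliptic curve $y^3=x(x-1)$. The lift contracts the boundary, and $X^{\mathrm{dec}}$ is finite by §3. The rest of the paper does not require $\Gamma$ to be a congruence subgroup.

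## 6. Proof of Theorem A in genus 3 and 4

Let $\mathcal T_n\subset\mathcal A_n[3]$ be the closure of the Jacobian locus, and let $\mathcal T_n^\circ$ be its indecomposable part. We use two classical facts (see [MO]).

* The Torelli map $\mathcal M_n[3]\to\mathcal T_n^\circ$ is finite and surjective.
* We have $\mathcal T_3=\mathcal A_3[3]$, and $\mathcal T_4$ is the zero set of the Schottky modular form of weight 8 [I].

**A surface in the Torelli locus.** There is an irreducible closed surface $Z_0\subset X$ that maps into $\mathcal T_n$ and on which $f$ is nonconstant. For $n=3$, take $Z_0=X$.

For $n=4$, a general fibre of $f$ is a projective surface contained in $X$. The Hodge line bundle is ample on it, so the Schottky form has a zero there. Hence $f$ is nonconstant on some component of the zero set of the Schottky form in $X$. This component is either a surface, which we take as $Z_0$, or all of $X$. In the second case, take any irreducible surface on which $f$ is nonconstant.

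**The fibration.** Let $\overline Z$ be a resolution of the closure of $Z_0$ in $\overline X$, and let $Z\subset\overline Z$ be the preimage of $X$. Let $\varphi:\overline Z\to C$ be the map with connected fibres in the Stein factorization of $\overline Z\to E$.

Let $F$ be a general fibre of $\varphi$. It is a smooth connected projective curve. By Proposition 5.1 it lies in $Z$ and maps nonconstantly to $\mathcal T_n^\circ$.

Let $B$ be the normalization of a component of $F\times_{\mathcal T_n^\circ}\mathcal M_n[3]$ that dominates $F$. Then $B$ is finite over $F$, and hence projective. The universal curve over $\mathcal M_n[3]$ pulls back to a Kodaira fibration of genus $n$ over $B$. Its monodromy group has finite index in
$$N=\mathrm{im}\big(\pi_1(F)\to\Gamma\big).$$

**Thinness.** Let $\Gamma_Z=\mathrm{im}(\pi_1(Z)\to\Gamma)$. The group $N$ has three properties.

1. *It is normal in $\Gamma_Z$.* Over a dense open subset $C^\circ\subset C$, the map $\varphi$ is a fibre bundle whose total space lies in $Z$. The map $\pi_1(\varphi^{-1}(C^\circ))\to\pi_1(Z)$ is surjective.
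2. *It has infinite index in $\Gamma_Z$.* The homomorphism $f_*:\Gamma\to\pi_1(E)=\mathbb Z^2$ kills $N$. It maps $\Gamma_Z$ onto a subgroup of finite index, because $Z\to E$ is dominant.
3. *It is infinite.* Otherwise it is trivial, as $\Gamma$ is torsion-free. Then $F\to X$ would lift to a nonconstant holomorphic map from a compact curve to the ball.

Let $H_N\subset H_Z\subset G$ be the identity components of the Zariski closures of $N$ and $\Gamma_Z$. By Deligne [D, 4.2.9], $H_Z$ is semisimple.

No $\mathbb Q$-simple factor of the adjoint group of $H_Z$ has compact real points, because each contains a Zariski dense subgroup of an arithmetic group. Since $G$ has real rank one, $H_Z$ is almost $\mathbb Q$-simple. By (1) and (3), $H_N$ is a nontrivial connected normal $\mathbb Q$-subgroup of $H_Z$. So $H_N=H_Z$.

By (2), $N\cap H_N$ has infinite index in $\Gamma_Z\cap H_N$, which consists of integer points of $H_N$. Hence $N$ and its subgroups of finite index are thin. ∎

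## 7. Proof of Theorem B(2)

Let $n=3$, so that $\overline Z=\overline X$ and $\Gamma_Z=\Gamma$. By Borel density, $H_N=H_Z=G$. It remains to show that $N$ is not finitely presentable. The analogous statement for compact ball quotients is due to Kapovich [Kap]. Here the cusps give a short proof.

Let $s\in C$ be the image of a boundary curve, and let $\Delta$ be a small disc about $s$. Put $X_\Delta=X\cap\varphi^{-1}(\Delta)$. The space $\varphi^{-1}(\Delta\setminus s)$ is a bundle with fibre $F$, and its fundamental group surjects onto $\pi_1(X_\Delta)$. So the quotient of $\pi_1(X_\Delta)$ by the image of $\pi_1(F)$ is a quotient of $\pi_1(\Delta\setminus s)=\mathbb Z$.

The boundary of $\overline X$ is negative definite, so $\varphi^{-1}(s)$ has a component that is not in the boundary. A meridian of this component is trivial in $X_\Delta$ and has nonzero degree over $\Delta\setminus s$. So the cyclic quotient above is finite.

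Now $X_\Delta$ contains a neighbourhood of a cusp. The corresponding cusp group therefore has finite image in the infinite group $\Gamma/N$. It follows that $N\backslash D$ has infinitely many cusps with compact cross-section. Each cross-section is a Heisenberg nilmanifold, with first Betti number 2.

Truncate $m$ of these cusps. We obtain an oriented aspherical 4-manifold $M$ with fundamental group $N$, whose boundary is compact and has $b_1(\partial M)=b_2(\partial M)=2m$. By Poincaré–Lefschetz duality, the kernels of
$$H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q)\quad\text{and}\quad H_2(\partial M;\mathbb Q)\to H_2(M;\mathbb Q)$$
annihilate each other under the intersection pairing of $\partial M$. Their dimensions therefore sum to at most $2m$. Hence
$$b_1(N)+b_2(N)\ge2m\qquad\text{for every } m.$$

Since $N$ is finitely generated, $b_2(N)=\infty$. So neither $N$ nor any subgroup of finite index is finitely presentable. Arithmetic groups are finitely presentable, which gives the last assertion. ∎

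## 8. Proof of Theorem A in genus $g\ge5$

Let $\mathcal C\to B$ be a thin Kodaira fibration of genus 3. It remains thin after any finite base change. Write $2g-2=4m+r$, with $m\ge2$ and $r\in\{0,2\}$. We use Kodaira's covering construction.

**Disjoint sections.** Suppose $r=2$. The difference map $\mathcal C\times_B\mathcal C\to\mathrm{Pic}^0(\mathcal C/B)$ has as image a projective threefold, fibred in surfaces over $B$. The preimage of the zero section is the diagonal.

Two general very ample divisors on this threefold meet in a curve that dominates $B$ and misses the zero section. So some complete curve in $\mathcal C\times_B\mathcal C$ dominates $B$ and misses the diagonal. After base change to its normalization, the family has two disjoint sections.

**Covers.** Let $\mathcal C^\circ$ be the complement of the $r$ sections, and let $\Pi\subset\pi_1(\mathcal C^\circ)$ be the fundamental group of its fibre. A curve of genus 3 has a connected cover of degree $m$ with $r$ simple branch points. To obtain one, send one handle generator to an $m$-cycle, the other handle generators to the identity, and the loops around the branch points to one fixed transposition. This cover has genus $g$. Let $\Pi'\subset\Pi$ be the corresponding subgroup.

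Choose $\Pi''\subset\Pi'$ characteristic and of finite index in $\Pi$, and put $\Phi=\Pi/\Pi''$. Then $\pi_1(\mathcal C^\circ)/\Pi''$ is an extension of the surface group $\pi_1(B)$ by the finite group $\Phi$. The centralizer of $\Phi$ has finite index and is a central extension of a surface group by the centre of $\Phi$. This extension splits on any cover of degree $|\Phi|$. So $\pi_1(\mathcal C^\circ)/\Pi''$ contains a subgroup $\Phi\times\pi_1(B')$, for some finite étale cover $B'\to B$.

The subgroup $(\Pi'/\Pi'')\times\pi_1(B')$ defines a finite étale cover of $\mathcal C^\circ\times_BB'$. Let $\mathcal C'$ be the normalization of $\mathcal C\times_BB'$ in this cover. Above the sections it is locally of the form $(x,w)\mapsto(x,w^j)$ with $j\le2$. So $\mathcal C'\to B'$ is a smooth projective family of connected curves of genus $g$.

**Monodromy.** The rational first homology of the genus 3 fibre is a monodromy-equivariant quotient of that of the genus $g$ fibre. This gives a surjective $\mathbb Q$-homomorphism between the Zariski closures, which carries the new monodromy group onto that of $\mathcal C\times_BB'$.

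The new group is therefore infinite, so $\mathcal C'\to B'$ is a Kodaira fibration. A surjective $\mathbb Q$-homomorphism sends arithmetic subgroups to arithmetic subgroups [Bo]. Since the genus 3 monodromy group is thin, so is the new one. ∎
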